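\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\St}{\mathsf{P}}
\newcommand{\ot}{\otimes}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Secant Dimensions of Segre-Grassmann Varieties]{Secant Dimensions of All but Finitely Many\\ Segre-Grassmann Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abo and Wan asked how many decomposable forms are needed to express a general system of $m+1$ skew-symmetric $(k+1)$-forms in $n+1$ variables. We answer this question for every $m\geq1$ and every degree, as soon as $n$ exceeds an absolute constant. Only finitely many triples $(m,k,n)$ with $m\geq1$ are left undecided. More precisely, in this range we find the dimension of every secant variety of $\Seg(\PP^m\times\G(k,n))$. The defective ones are the unbalanced varieties and the Abo-Wan hypersurfaces, so all of them have known determinantal ideals. The proofs use degenerations and no machine computation.
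\end{abstract}

\maketitle

\section{Introduction}
Many questions about additive decompositions of tensors are questions about secant varieties. For a non-degenerate variety $X\subset\PP^M$, the \emph{$s$-th secant variety} $\sigma_s(X)$ is the closure of the set of sums of $s$ points of $X$. It is \emph{defective} if its dimension is smaller than $\min\{s(\dim X+1)-1,M\}$. The \emph{generic rank} is the least $s$ with $\sigma_s(X)=\PP^M$.

The basic problem is to list the defective cases. Alexander and Hirschowitz \cite{AH} did so for Veronese varieties. For Segre varieties see \cite{Strassen,AOP1}, for Grassmannians see \cite{BDG,AOP2}, and for Segre-Veronese varieties see \cite{ABGO}. Decomposing $m+1$ tensors simultaneously leads to the product $\PP^m\times X$ \cite{DF,BBCC}. Abo and Wan \cite{AW} began the study of the Segre-Grassmann varieties $\Seg(\PP^m\times\G(k,n))$, whose generic rank is the answer to Waring's problem for systems of skew-symmetric forms. Among their defective examples is the infinite family of hypersurfaces $\sigma_{3\ell+2}(\Seg(\PP^2\times\G(1,4\ell+2)))$. Daleo, Hauenstein and Oeding \cite{DHO} proved that the ideal of each of these is generated by the determinant of an exterior flattening.

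Less is known about non-defectivity. Bounds for products of Grassmannians appear in \cite{FCM}. The theorem of Blomenhofer and Casarotti \cite{BC} gives the expected dimension when $s$ differs from the parameter count $(M+1)/(\dim X+1)$ by at least $\dim X+1$. It therefore does not determine the generic rank. For the parallel problem on systems of quadrics, Dole\v z\'alek and Ken \cite{DK}, building on \cite{AB}, proved non-defectivity for $m\geq3$ and $n\gg m^3$.

The purpose of this paper is to show that there are no further infinite families. Theorem~\ref{thm:main} gives an absolute constant $n_0$ such that, for $n\geq n_0$, all $m\geq1$ and all $1\leq k\leq n-2$, a defective secant variety is either a variety of matrices of bounded rank or an Abo-Wan hypersurface. This determines the generic rank for all but finitely many $(m,k,n)$ with $m\geq 1$. We do not compute $n_0$ or settle the remaining cases, among which sporadic defects do occur. We also do not treat a single form ($m=0$).

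The difficulty lies at the generic rank, where a degeneration may not lose a single condition. Splitting the factor $\PP^m$ as in \cite{Strassen,AOP1} loses conditions to rounding. We let selected tangent spaces meet, and then control where the lost conditions reappear in the limit. The model for this is the use of embedded points by Hartshorne and Hirschowitz \cite{HH}. Often the recovered conditions are general vectors in known subspaces. Rado's theorem and symmetry then reduce one exact statement to two statements with room to spare.

The paper is organized as follows. Section~\ref{sec:not} fixes notation and collects three lemmas. Section~\ref{sec:main} states the classification and reduces it to three propositions. Section~\ref{sec:large} treats large systems. Section~\ref{sec:transfer} treats most of the others, using a result on trivectors from Section~\ref{sec:tri}. Section~\ref{sec:small} treats a bounded number of skew-symmetric matrices, where the Abo-Wan hypersurfaces arise.

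\section{Notation and preliminaries}\label{sec:not}
Put $a=m+1\geq2$, $\kappa=k+1$ and $w=n+1$. By duality we assume $2\leq\kappa\leq w/2$. Let
\[
A=\CC^a,\qquad W=\CC^w,\qquad V=\bw{\kappa}W,\qquad N=\tbinom w\kappa,\qquad d=\kappa(w-\kappa).
\]
For a basis $e_1,\dots,e_a$ of $A$, we call the spaces $e_\alpha\ot V$ the \emph{slices}. A \emph{point} is a nonzero decomposable vector $x\in V$, and $T_x$ is the affine tangent space to the Grassmannian at $x$, of dimension $d+1$. We write $x_L$ for a generator of the top exterior power of a subspace $L$, so $T_{x_L}=\bw{\kappa-1}L\wedge W$. A \emph{plane} is a vector space of dimension two.

By Terracini's lemma, the cone over the $s$-th secant variety has the dimension of
\begin{equation}\label{eq:S}
S=A\ot\Pi+\sum_{i=1}^s\lambda_i\ot T_{x_i},
\end{equation}
where the $\lambda_i\in A$ and the points $x_i$ are general and $\Pi=\spn{x_1,\dots,x_s}$. More generally, let $q\geq d$ and $s\leq N-q$, and let $\Pi$ be spanned by $N-q$ general points, including $x_1,\dots,x_s$. We write $\St(a,s,q)$ for the statement
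\[
\dim S=a(N-q)+\min\{sd,aq\}.
\]
The inequality $\leq$ always holds. For $q=N-s$ the statement is non-defectivity.

All our data vary in irreducible families. Thus a lower bound for the dimension of a span may be checked at a specialization, or on a limit of spans, and different lower bounds may be checked at different specializations. The symbols $O$ and $o$ refer to $w\to\infty$. The implied constants are absolute, except in Section~\ref{sec:small}. We will use
\begin{equation}\label{eq:growth}
\kappa d^2=o(N)\quad\text{for }\kappa\geq3,\qquad d^3=o(N)\quad\text{for }\kappa\geq4.
\end{equation}
This is clear for $\kappa\leq6$, and otherwise follows from $N\geq\binom w7$ and $\kappa\leq d\leq w^2$.

\subsection{General position}
\begin{lemma}\label{lem:points}
Adding $M$ general points to a subspace of codimension $c$ in $V$ raises its dimension by $\min\{M,c\}$. If $\kappa=2$ and $M\geq\rho w$, no nonzero form in $V^*$ of rank at most $\rho$ vanishes at $M$ general points.
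\end{lemma}
\begin{proof}
Since the points span $V$, vanishing at a general point lowers the dimension of any nonzero closed cone in $V^*$. The forms of rank at most $\rho$ depend on at most $\rho w$ parameters.
\end{proof}

\begin{lemma}[Rado]\label{lem:rado}
Let $S_0$ and $F_i$, for $i$ in a finite set $I$, be subspaces of a vector space. For general $f_i\in F_i$, the dimension of $S_0+\spn{f_i:i\in I}$ is the minimum of
\[
\varphi(J)=\dim\Big(S_0+\sum_{i\in J}F_i\Big)+|I\setminus J|,\qquad J\subset I.
\]
If $\varphi$ is invariant under a group acting on $I$, the minimum is attained at a union of orbits.
\end{lemma}
\begin{proof}
The first claim is the rank form of Rado's theorem on independent transversals \cite{Rado}. As $\varphi$ is submodular, the union of all minimizers is a minimizer, and it is invariant.
\end{proof}

The next lemma is the stationarity argument of \AA dlandsvik, Nenashev and Blomenhofer-Casarotti \cite{Ad,Ne,BC}, applied to several types of subspace at once.

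\begin{lemma}\label{lem:stat}
Fix $r$ subspaces of $\bw{\kappa}W$, the \emph{types}, each of dimension at most $D$. Take any number of general $\GL(W)$-translates of them, chosen independently. If the sum of their dimensions is less than $N-rD^2$, they are linearly independent.
\end{lemma}
\begin{proof}
Suppose that one translate $U$ meets the sum $B$ of the others in $K\neq0$. Enlarge $B$ by one new general translate of each type. If $K$ does not grow, then replacing any summand of $B$ by a new one of the same type leaves $K$ unchanged, because the new intersection lies in $K$ and has the same dimension. So $K$ does not depend on the summands of $B$. Hence $K\subset gB$ for general $g\in\GL(W)$, and $B=V$ by irreducibility. Since $K$ can grow fewer than $D$ times, fewer than $D$ enlargements give all of $V$. This contradicts the bound.
\end{proof}

\section{The defective secant varieties of $\Seg(\PP^m\times\G(k,n))$}\label{sec:main}

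\begin{theorem}\label{thm:main}
There is a constant $n_0$ with the following property. Let $n\geq n_0$, $m\geq1$ and $1\leq k\leq n-2$, and put $N=\binom{n+1}{k+1}$ and $d=(k+1)(n-k)$. Then $\sigma_s(\Seg(\PP^m\times\G(k,n)))$ is defective exactly in the following cases.
\begin{enumerate}
\item $N-d<s<\min\{m+1,N\}$. It is then the variety of $(m+1)\times N$ matrices of rank at most $s$.
\item $m=2$, $k\in\{1,n-2\}$, $n=4\ell+2$ and $s=3\ell+2$. It is then a hypersurface.
\end{enumerate}
If $m+1\geq N-d$, then for every $n$ the defective cases are exactly those in \textup{(1)}.
\end{theorem}

\begin{proof}
We begin with the well-known unbalanced range. If $N-d\leq s\leq N$, then $T_{x_i}+\Pi=V$ in \eqref{eq:S} by Lemma~\ref{lem:points}, so
\[
\dim S=as+\min\{a,s\}(N-s).
\]
This is the dimension of the variety of $a\times N$ matrices of rank at most $s$, and it is smaller than expected exactly in case (1). If $s\leq\min\{a,N-d\}$, then the $\lambda_i$ are independent and each $T_{x_i}$ has dimension $d$ modulo $\Pi$, so there is no defect. This settles the case $a\geq N-d$.

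Now let $a<N-d$. Call $s$ \emph{critical} if $|aN-s(a+d)|<a+d$. Independence of $s$ tangent spaces passes to smaller $s$ and spanning passes to larger $s$, so there is no defect unless there is one at a critical $s$. For critical $s$, the number $q=N-s$ satisfies
\begin{equation}\label{eq:critical}
q\geq d,\qquad |aq-sd|<a+d.
\end{equation}
Put $q_0=10^{-6}w^2$ if $\kappa=2$, and $q_0=N/(8\kappa)$ if $\kappa\geq3$. Proposition~\ref{prop:large} below covers $q\leq q_0$. Proposition~\ref{prop:transfer} covers $q>q_0$, unless $\kappa=2$ and $a$ is smaller than an absolute constant $a_1$. Proposition~\ref{prop:small} covers each of these finitely many values of $a$, apart from case (2). In case (2) the secant variety is expected to fill, and it is a hypersurface by \cite[Thm.~6.3]{AW}.
\end{proof}

\begin{cor}
Keep the hypotheses of Theorem~\ref{thm:main}, with $n\geq n_0$.
\begin{enumerate}
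\item[(a)] If $m+1\geq N-d$, the generic rank is $\min\{m+1,N\}$. Otherwise it is
\[
\left\lceil\frac{(m+1)N}{m+1+d}\right\rceil,
\]
except that it is one larger when $m=2$, $k\in\{1,n-2\}$ and $n\equiv2\pmod4$.
\item[(b)] The prime ideal of a defective secant variety is generated either by the minors of size $s+1$ of an $(m+1)\times N$ matrix, or by the determinant of an exterior flattening.
\item[(c)] If $m+1<N-d$ and $(s+1)(m+1+d)\leq(m+1)N$, then a general system of rank $s$ has a unique decomposition with $s$ terms.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) is immediate. Part (b) is classical in case (1), and is proved in \cite{DHO} in case (2). For (c), by \cite[Thm.~1.5]{MM} a variety $X\subset\PP^M$ with non-degenerate Gauss map is $s$-identifiable if $\sigma_{s+1}(X)$ has dimension $(s+1)(\dim X+1)-1$. A smooth non-linear variety has non-degenerate Gauss map.
\end{proof}

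\begin{remark}
Some lower bound on $n$ is necessary. For example, $\sigma_5(\Seg(\PP^2\times\G(2,5)))$ is a defective hypersurface \cite{AW}, of degree six \cite{DHO}.
\end{remark}

\section{Large systems and collinear points}\label{sec:large}

\begin{prop}\label{prop:large}
For large $w$, the statement $\St(a,s,q)$ holds whenever $a\geq2$, $d\leq q\leq q_0$ and $s\leq N-q$.
\end{prop}

It suffices to prove this when
\begin{equation}\label{eq:reduced}
2\leq a\leq d+1,\qquad |s-aq/d|<1,
\end{equation}
and then $s\leq2q\leq N-q$. Indeed, the other values of $s$ follow by monotonicity. Suppose $a\geq d+2$ and write $A=\CC^d\oplus\CC^{a-d}$. If $s\leq q$, place all the $\lambda_i$ in $\CC^d$. Otherwise place $q$ of them in $\CC^d$, where they exactly fill $\CC^d\ot V/\Pi$, place the rest in $\CC^{a-d}$, and use induction on $a$.

Assume \eqref{eq:reduced} and put $t=\lfloor q/d\rfloor$, so that $at\leq s\leq a(t+1)$. Many of the points spanning $\Pi$ carry no tangent space. We specialize $sp$ of them to \emph{neighbors} $x_{i1},\dots,x_{ip}\in T_{x_i}$, and call $\spn{x_i,x_{i1},\dots,x_{ip}}$ the \emph{star} of $x_i$. The remaining $M=N-q-s(p+1)$ points stay general. Let $S_0$ be the resulting space \eqref{eq:S}. In both constructions below, relabeling the general data permutes the pairs $(i,j)$ transitively.

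\begin{lemma}\label{lem:release}
The statement $\St(a,s,q)$ holds if
\[
\textup{(I)}\ \ \dim S_0=a(N-q)+s(d-p)\qquad\text{and}\qquad\textup{(II)}\ \ S_0+\sum_{i,j}\lambda_i\ot T_{x_{ij}}=A\ot V.
\]
\end{lemma}
\begin{proof}
Move each $x_{ij}$ along a curve of points with general velocity $\xi_{ij}\in T_{x_{ij}}$. The span contains both $\lambda_i\ot x_{ij}(\epsilon)$ and $\lambda_i\ot x_{ij}(0)$, so its limit contains $S_0$ and all $\lambda_i\ot\xi_{ij}$. In Lemma~\ref{lem:rado} there is a single orbit, so these span a space of dimension $\min\{\dim S_0+sp,aN\}$.
\end{proof}

\subsection{Forms of degree at least three}
Let $\kappa\geq3$, $p'=\lceil(w-\kappa)/t\rceil$ and $p=\kappa p'$. Then $d/t\leq p\leq\min\{d,d/t+\kappa\}$. Given $x_i=u_1\wedge\dots\wedge u_\kappa$, choose general $v_1,\dots,v_{p'}$, and take as neighbors the points obtained by replacing one $u$ by one $v$. The stars have total dimension $s(p+1)\leq4d^2+2(\kappa+1)q$. By \eqref{eq:growth}, Lemma~\ref{lem:stat} applies to two types of dimension at most $3d+1$ whenever the total dimension is at most $s(p+1)+2q\leq N/2+4d^2$.

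For (I), set $r$ of the $\lambda_i$ equal to each $e_\alpha$, with $r\in\{t,t+1\}$. Note that $r(d-p)\leq td\leq q$. In one slice, the $r$ tangent spaces and the other $s-r$ stars have total dimension $s(p+1)+r(d-p)$, so they are independent. They remain so after the $M$ general points are added.

For (II), note that modulo $T_{x_i}$ the space $\sum_jT_{x_{ij}}$ has dimension
\[
\tbinom\kappa2\Big(\tbinom{w-\kappa}2-\tbinom{w-\kappa-p'}2\Big)\geq2p.
\]
Choose a space of dimension $d+1+2p$ between $T_{x_i}$ and $T_{x_i}+\sum_jT_{x_{ij}}$. Each slice receives at least $t$ general translates of it. These $t$ and the other $s-t$ stars are independent, of total dimension $s(p+1)+t(d+p)\geq s(p+1)+q=N-M$. The general points fill the rest.

\subsection{Skew-symmetric matrices}
Let $\kappa=2$. Any two tangent spaces now meet, so one slice cannot hold independent tangent spaces. We use blocks of boundedly many slices instead. Put $p=\lfloor w^2/(100q)\rfloor$. Then
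\[
\frac{w^2}{200q}\leq p\leq\frac w{100},\qquad p+2\leq\frac{w^2}{50q},\qquad s(p+1)\leq\frac{w^2}{25},\qquad M\geq\frac{w^2}4.
\]
Write $x_i=x_{L_i}$, and take $x_{ij}=u_i\wedge v_{ij}$ with $u_i\in L_i$ and $v_{ij}$ general. Let $\Pi_0$ be the sum of the stars. We will use the following observation.
\begin{equation}\label{eq:stars}
\text{If $y\geq0.9w$, then $s$ general stars in $\bw2\CC^y$ are independent.}
\end{equation}
To see this, specialize to coordinate vectors. The complete bipartite graph with parts of sizes $\lfloor y/2\rfloor$ and $\lceil y/2\rceil$ contains $\lfloor y/2\rfloor\lfloor y/(2p+2)\rfloor\geq s$ edge-disjoint stars with $p+1$ edges.

The next lemma is a contact argument of Terracini's type; compare \cite{CC}. We regard a linear form $h$ on $A'\ot V$ as a map $A'\to V^*$.

\begin{lemma}\label{lem:contact}
Let $\dim A'=b$, let $S'\subset A'\ot V$ be a subspace, and let $x=u\wedge v$ be general. If $\mu\ot x\in S'$, and $h$ vanishes on $S'+A'\ot x$, then $h(\mu)$ has rank at most $2b$.
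\end{lemma}
\begin{proof}
The map $A'\to(A'\ot V)/S'$ given by $u'\wedge v'$ has constant rank near $(u,v)$. So $\mu$ extends to a local function with $\mu(u',v')\ot u'\wedge v'\in S'$, and $h(\mu(u',v'))(u',v')=0$ identically. Let $K=\{v':h(A')(u,v')=0\}$. This subspace contains $v$ and has codimension at most $b$. Differentiating in $u'$ shows that each $v'\in K$ near $v$ lies in the kernel of $h(\mu(u,v'))$. The fiber through $v$ of the map $v'\mapsto\mu(u,v')$ on $K$ has dimension at least $w-2b$, and it lies in the kernel of $h(\mu)$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $2\leq b=\dim A'<1600$, and let $r\leq s$ satisfy $|r-bq/d|<1$. For general $\lambda_i\in A'$,
\[
\dim\Big(A'\ot\Pi+\sum_{i\leq r}\lambda_i\ot T_{x_i}\Big)=b(N-q)+\min\{r(d-p),bq\}.
\]
The same holds for the configuration without neighbors, with $p=0$.
\end{lemma}
\begin{proof}
We have $b\leq r\leq w/100$ and $r\geq\lfloor2q/d\rfloor\geq4q/(3d)$. Let $W_0=\bigoplus_{i\leq r}L_i$. By \eqref{eq:stars}, the stars with $i>r$ are independent modulo $W_0\wedge W$. For each $i\leq r$, the $v_{ij}$ are independent modulo $W_0$. Hence $\dim\Pi_0=s(p+1)$, and the image of $W_0\wedge W$ in $V/\Pi_0$ decomposes as
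\begin{equation}\label{eq:decomp}
\bigoplus_{i<j\leq r}L_i\wedge L_j\ \oplus\ \bigoplus_{i\leq r}T_i^\circ,
\end{equation}
where the image of $T_{x_i}$ is $\bar T_i=T_i^\circ\oplus\bigoplus_{j\neq i}L_i\wedge L_j$, of dimension $d-p$. The space \eqref{eq:decomp} has dimension at least $r(d-p-2r)\geq3rd/4\geq q$. So together with the $M$ general points $y_1,\dots,y_M$ it spans $V/\Pi_0$.

Suppose that the lemma fails. Then the annihilator $H$ of our space is nonzero, and there is a nontrivial relation
\begin{equation}\label{eq:relation}
\sum_i\lambda_i\ot\tau_i+\sum_j\mu_j\ot y_j=0\quad\text{in }A'\ot V/\Pi_0,\qquad\tau_i\in\bar T_i.
\end{equation}
For $h\in H$, the form $h(\mu_j)$ has rank at most $2b$ by Lemma~\ref{lem:contact}. It vanishes at $y_1,\dots,y_M$, so it is zero by Lemma~\ref{lem:points}. Thus every $\mu_j$ lies in $B=\bigcap_{h\in H}\ker h\neq A'$.

The $\lambda_i$ span $A'$, and the general configuration is symmetric in the indices $i\leq r$. So no $\lambda_i$ lies in $B$. If $\dim A'/B=1$, a nonzero $h\in H$ is given by a single form that vanishes on $\Pi+W_0\wedge W=V$, which is absurd. Hence $\dim A'/B\geq2$, and by symmetry the $\lambda_i$ are pairwise independent modulo $B$. Reducing \eqref{eq:relation} modulo $B$ and using \eqref{eq:decomp} gives $\tau_i=0$ for all $i$. The $y_j$ are independent modulo $\Pi_0$, so all $\mu_j=0$ as well, a contradiction.
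\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large} for $\kappa=2$]
If $a<800$, apply Lemma~\ref{lem:block} with $p=0$. Otherwise split $A$ into blocks of dimensions $800\leq b<1600$, and distribute the $\lambda_i$ so that each block receives $r=\lfloor bq/d\rfloor$ or $r=\lceil bq/d\rceil$ of them. Then $r(d-p)\leq bq$. This is clear in the first case, and in the second it follows from $rp\geq4w^2/d\geq d$. Lemma~\ref{lem:block} now gives (I).

For (II), set at least $t$ of the $\lambda_i$ equal to each $e_\alpha$. A slice then contains $W_1\wedge W$, where $W_1$ is spanned by $t$ of the $L_i$ and their $v_{ij}$. Its dimension $w_1=t(p+2)$ lies between $w/800$ and $w/50$, so $\dim(W_1\wedge W)\geq w_1(w-w_1)\geq q+w_1$. By \eqref{eq:stars} the other $s-t$ stars are independent modulo $W_1\wedge W$. The dimension reached is at least $q+s(p+1)=N-M$, and the general points fill the rest.
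\end{proof}

\section{Moving conditions between slices}\label{sec:transfer}

\begin{prop}\label{prop:transfer}
There is a constant $a_1$ such that the following holds for large $w$. Let $s$ be critical with $q=N-s>q_0$, and suppose that $\kappa\geq3$ or $a\geq a_1$. Then $\St(a,s,q)$ holds.
\end{prop}

We divide the points into \emph{clusters} of sizes $t_1,\dots,t_a$, and let $\lambda_i$ tend to $e_\beta$ in cluster $\beta$. The limit of $S$ will contain a space $\bigoplus_\beta e_\beta\ot V_\beta$ with
\begin{equation}\label{eq:load}
\dim V_\beta\geq\min\{\nu_\beta,N\},\qquad\nu_\beta=s+t_\beta d-c_\beta+c_{\beta-1},\qquad c_0=c_a.
\end{equation}
Here $c_\beta$ counts conditions that are passed on to later slices. We will arrange that $\nu_\beta=N$ for $\beta<a$. Since $\sum\nu_\beta=s(a+d)$, this proves the proposition.

\subsection{Forms of degree at least three}
We use two special groups of points, called \emph{gadgets}. Suppose that $\lambda_i=e_\beta+\epsilon\mu_ie_{\beta+1}$ on a gadget, with distinct constants $\mu_i$. Each relation $\sum\tau_i=0$ with $\tau_i\in T_{x_i}$ then contributes $e_{\beta+1}\ot\sum\mu_i\tau_i$ to the limit. We call the space of these vectors $\sum\mu_i\tau_i$ the \emph{export}.

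A \emph{pair} consists of $x_R\wedge x_{P_1}$ and $x_R\wedge x_{P_2}$, where $\dim R=\kappa-2$ and $P_1,P_2$ are general planes. The two tangent spaces meet in $x_R\wedge P_1\wedge P_2$. This is the export. It has dimension $4$ and is independent of the two points.

A \emph{triple} comes from the classical defect of $\sigma_3(\G(2,6))$; see \cite{AOP2}. Take independent spaces $R$, $\spn{f_1,f_2,f_3}$ and $Q$ of dimensions $\kappa-3$, $3$ and $4$, and general planes $P_i\subset Q$. The points are $x_R\wedge f_i\wedge x_{P_i}$ for $i=1,2,3$. Decompose their tangent spaces under the torus that scales $Q$, each $f_i$, and each vector in bases of $R$ and of a complement. The $P_i$ are pairwise complementary and the $x_{P_i}$ are independent, so relations occur in only two kinds of weight space.
\begin{itemize}
\item In $x_R\wedge\bw3Q$, the three pairwise complementary planes $x_{P_i}\wedge Q$ have a space of relations of dimension two. The map to the export is injective on it.
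\item In $x_R\wedge f_1\wedge\bw2Q$, the hyperplane $P_1\wedge Q$ and the vectors $x_{P_2},x_{P_3}$ have one relation. Its export is a nonzero combination of $x_{P_2}$ and $x_{P_3}$, so it is independent of $x_{P_1}$. The same holds for $f_2$ and $f_3$.
\end{itemize}
So the relations have dimension $5$, and the export has dimension $5$ and is independent of the three points.

For $0<\beta<a$ put $s_\beta=\lceil(\beta q+12)/d\rceil$ and $c_\beta=s_\beta d-\beta q$. Put $s_0=c_0=c_a=0$, $s_a=s$ and $t_\beta=s_\beta-s_{\beta-1}$. Then $\nu_\beta=N$ for $\beta<a$, and $\nu_a<N+a+d$. From \eqref{eq:critical} and $q>q_0$ we get $a=O(\kappa d)$ and $t_\beta=q/d+O(\kappa)$. By \eqref{eq:growth} we have $d=o(q/d)$. Hence $t_\beta=(1+o(1))s/a$ and $ad=o(s)$.

For $0<\beta<a$ we have $12\leq c_\beta<d+12$, so $c_\beta$ is a sum of fours and fives. Put the corresponding pairs and triples in cluster $\beta$, as general translates of fixed ones. They use at most $d$ points. Let all other points be general. We may take $V_\beta$ to be the sum of
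\begin{enumerate}
\item the tangent spaces at the general points of cluster $\beta$;
\item for each gadget of cluster $\beta$, the sum of its tangent spaces;
\item for each other gadget, the span of its points, together with its export if it belongs to cluster $\beta-1$;
\item the general points of the other clusters.
\end{enumerate}
Their dimensions add up to $\nu_\beta$. By Lemma~\ref{lem:points}, it suffices for \eqref{eq:load} to show that the spaces in (1)--(3) are independent. As $a\geq2$, there are at least $(\frac12-o(1))s$ points in (4). So the total dimension in (1)--(3) is at most $N-s/3$, where $s\geq\lfloor2N/(d+2)\rfloor\geq N/d$. For $\kappa\geq4$, independence follows from Lemma~\ref{lem:stat} and \eqref{eq:growth}. For $\kappa=3$ it follows from Proposition~\ref{prop:tri}, since $s/3\geq w^2/60$ and the spaces in (3) have total dimension $O(ad)=o(s)$.

\subsection{Skew-symmetric matrices}
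Let $\kappa=2$, and read cluster indices modulo $a$. Put $s_\beta=\lfloor\beta s/a\rfloor$ and $t_\beta=s_\beta-s_{\beta-1}$ for $1\leq\beta\leq a$. By \eqref{eq:critical} and $q>q_0$ we have $a=O(w)$ and $t_\beta=q/d+O(1)$, so $\delta w\leq t_\beta\leq w$ for an absolute constant $\delta>0$. Since $w-4q/d=(2s-w)/(w-2)$, we also have
\begin{equation}\label{eq:margin}
w-2t_\beta-2t_{\beta-1}\geq2\delta a-O(1).
\end{equation}
Put $c_0=4\binom{\lceil s/a\rceil}2+a+2d$, and $c_\beta=c_0+s_\beta d-\beta q$ for $0<\beta<a$. Then $\nu_\beta=N$ for $0<\beta<a$. As $|c_\beta-c_0|\leq a+2d$, we can write
\begin{equation}\label{eq:carry}
c_\beta=4\tbinom{t_\beta}2+h_{\beta-1}+r_\beta,\qquad 0\leq r_\beta\leq3,\qquad 4\mid h_{\beta-1},\qquad 0\leq h_{\beta-1}=O(w).
\end{equation}

Partition cluster $\gamma$ into \emph{packets} whose sizes $p$ satisfy $\sum4\binom p2=h_\gamma$. We use as many packets of size $p_0$ as possible, then packets of size two, and then singletons. At most $h_\gamma/(2p_0-2)+p_0^2$ points are not singletons, and we fix $p_0$ so large that this is at most half of the cluster. For each $\gamma$ we also form $r_\gamma$ \emph{links}, with no plane used twice. A link consists of singleton planes
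\[
\spn{u,v},\ \spn{u',v'}\ \text{ in cluster }\gamma,\qquad\spn{u+u',v''}\ \text{ in cluster }\gamma+3.
\]
Subject to this, all the planes $L_i$ are general. In cluster $\gamma$ put
\[
\lambda_i=e_\gamma+\epsilon\mu_ie_{\gamma+1}+\epsilon^2\mu_i'e_{\gamma+2},
\]
where the $\mu_i'$ are distinct, and $\mu_i=\mu_j$ exactly when $i$ and $j$ lie in the same packet.

The space $S$ contains $(\lambda_i-\lambda_j)\ot L_i\wedge L_j$. If $L_i,L_j$ are the first two planes of a link, it also contains
\[
\lambda_i\ot u\wedge v''+\lambda_j\ot u'\wedge v''-\lambda_j\ot(u+u')\wedge v''=(\lambda_i-\lambda_j)\ot u\wedge v''.
\]
Let $W_\gamma$ be the sum of the planes of cluster $\gamma$. We may therefore take $V_\beta$ to be spanned by $W_\beta\wedge W$ and the following generators:
\begin{enumerate}
\item $L_i\wedge L_j$, for $i,j$ in different packets of cluster $\beta-1$;
\item $L_i\wedge L_j$, for $i\neq j$ in the same packet of cluster $\beta-2$;
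\item $u\wedge v''$, for the links with $\gamma=\beta-1$;
\item the $s-t_\beta-r_\beta$ points $x_{L_i}$ that do not lie in $W_\beta\wedge W$.
\end{enumerate}
Since $\dim(W_\beta\wedge W)=t_\beta(d+1)-4\binom{t_\beta}2$, the dimensions add up to $\nu_\beta$ by \eqref{eq:carry}.

Fix $\beta$. Set aside the planes that lie neither in clusters $\beta$ and $\beta-1$, nor in a link, nor in a non-singleton packet of cluster $\beta-2$. They contribute only general points. By Lemma~\ref{lem:points} it suffices to show that the remaining generators are independent modulo $W_\beta\wedge W$.

Write $W=W_\beta\oplus U\oplus G$ with $U=W_{\beta-1}$. The defining vectors of the planes of these two clusters are bases of $W_\beta$ and $U$; choose also a basis of $G$. The generators in (1) and the points of cluster $\beta-1$ are distinct monomials in $\bw2U$. We specialize the other data so that the other generators have independent projections to $U\ot G$. View the monomials of $U\ot G$ as a rectangle, with rows indexed by the basis of $U$.

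A packet of size $p\geq2$ in cluster $\beta-2$ contributes the exterior square of its span. Specialize its $2p$ defining vectors to $u_j+g_j$, for distinct basis vectors $u_j$ of $U$ and $g_j$ of $G$. The projections $u_i\ot g_j-u_j\ot g_i$ are independent, and occupy a $2p\times2p$ block.

A link with $\gamma=\beta$ contributes nothing. For any other link, let those of $v,v',v''$ that are not yet fixed be distinct basis vectors of $G$.
\begin{itemize}
\item If $\gamma=\beta-1$, then $u,u'$ are basis vectors of $U$. We obtain $u\ot v''$ and $u'\ot v''$.
\item If $\gamma=\beta-3$, then $u+u'\in W_\beta$. Let $u$ be a basis vector of $U$. We obtain $u\ot v$ and $u\ot v'$.
\item If $\gamma=\beta-4$, then $u+u'$ is a basis vector of $U$. Let $u=u'$. We obtain $u\ot v$ and $u\ot v'$.
\item Otherwise let $u=u'$ be a basis vector of $U$. We obtain $u\ot v$, $u\ot v'$ and $u\ot v''$.
\end{itemize}
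The links of the first and third kind use at most nine prescribed rows, all different. Every other link or packet fits into an arbitrary $2p_0\times2p_0$ block. We need at most $3a+w=O(w)$ such blocks. By \eqref{eq:margin}, the other rows contain at least $\delta'aw$ disjoint blocks when $a$ and $w$ are large, with $\delta'>0$ absolute. This suffices for $a\geq a_1$, and completes the proof of Proposition~\ref{prop:transfer}.

\section{Tangent spaces to Grassmannians of trivectors}\label{sec:tri}
For $\kappa=3$, the room required by Lemma~\ref{lem:stat} is a large multiple of $w^2$, while only a small multiple is available. We close this gap here. A \emph{small piece} is a general translate of one of the four subspaces of $\bw3\CC^7$ spanned by the points of a pair or a triple, with or without its export. A gadget now stands for the sum of its tangent spaces.

\begin{prop}\label{prop:tri}
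In $\bw3\CC^w$, take general tangent spaces, at most $3w$ general gadgets, and small pieces. Let the sum of all their dimensions be $\binom w3-\Delta$. Suppose that $\Delta\geq w^2/60$, and that the small pieces have total dimension at most $\Delta$. If $w$ is large, these spaces are independent.
\end{prop}

\begin{lemma}\label{lem:triangle}
Let $H\subset\bw2Y^*$ have dimension at least three and contain no nonzero form of rank at most six. Then $H\to\bw2L^*$ is onto for a general $L\subset Y$ of dimension three.
\end{lemma}
\begin{proof}
We may assume that $H$ has a basis $\omega_1,\omega_2,\omega_3$. For general $u$, the map $\omega\mapsto\omega(u,\cdot)$ has maximal rank in its linear family. So for $\omega$ in its kernel, every $\omega(u',\cdot)$ lies in its image. Such an $\omega$ has rank at most three and is zero. Hence we can find $v,v'$ with $\omega_i(u,v)=\delta_{i1}$ and $\omega_i(u,v')=\delta_{i2}$. Both can be changed by any vector in a subspace of codimension three, on which $\omega_3$ is nonzero. So we can arrange $\omega_3(v,v')\neq0$. Take $L=\spn{u,v,v'}$.
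\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
\textbf{Summary of proof:} We remove one variable at a time, losing only $O(\sqrt w)$ of the room $\Delta$ at a typical step. When the number $y$ of variables satisfies $y^3<100\Delta$, the room is much larger than $y^2$ and Lemma~\ref{lem:stat} applies. If $w^3<100\Delta$ it applies at once, so assume otherwise. Throughout, $y$ is at least of order $w^{2/3}$, so $w=o(y^2)$.

\emph{Configurations.} Let $\dim Y=y$. A configuration in $\bw3Y$ consists of the gadgets, the small pieces, tangent spaces $\bw2L\wedge Y$, \emph{half spaces} $x_P\wedge Y$ for planes $P$, and two \emph{carried} spaces $z\wedge D$ and $z'\wedge D'$. Here $z,z'\in Y$, and $D,D'$ are sums of spaces $P_i\wedge P_j$ with $\dim P_i,\dim P_j\in\{1,2\}$. The planes among these $P_i$ also define some of the half spaces. All data are otherwise general. The \emph{count} of the configuration is the sum of the dimensions of its members, and the \emph{room} is $\binom y3$ minus the count. Let $F$ be the number of half spaces plus three times the number of tangent spaces, including those in gadgets. Initially there are no half spaces or carried spaces.

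\emph{One step.} Write $Y=\spn z\oplus Y'$. Select a \emph{cluster} among the tangent spaces outside the gadgets and the half spaces not created in the last two steps. Select also a subset of the cluster, its \emph{packet}. Specialize all data other than $z$ and the cluster into $Y'$. Give the $i$-th member of the cluster the defining subspace
\[
\spn{z+\epsilon\mu_iz'+\epsilon^2\mu_i'z''}\oplus P_i.
\]
Here $z''\in Y'$ and $P_i\subset Y'$ are general, and $\dim P_i$ is two for a tangent space and one for a half space. The $\mu_i'$ are distinct, and the $\mu_i$ are distinct except that they agree on the packet. Let $C=\bigoplus P_i$, let $c=\dim C$, and let $\tau$ be the number of tangent spaces in the cluster. The limit of the span of the cluster contains
\begin{itemize}
\item $z\wedge C\wedge Y'$;
\item a new half space $x_{P_i}\wedge Y'$ for each of the $\tau$ planes;
\item $z''\wedge P_i\wedge P_j$ for pairs in the packet, and $z'\wedge P_i\wedge P_j$ for all other pairs.
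\end{itemize}
Their dimensions add up to
\[
c(y-1)-\tbinom{c+1}2+\tau(y-3)+\tbinom c2-\tau=\tau(3y-8)+(c-2\tau)(y-2),
\]
which is the count of the cluster. So, with the same total count, we obtain a general configuration in $\bw3Y'$ and a \emph{layer} in $z\wedge\bw2Y'$. The layer consists of $C\wedge Y'$, $D$, and the $x_P$ and $\bw2L$ from the half spaces and tangent spaces outside the cluster. (In a gadget, the sum of the $\bw2L$ is direct.) Call the count of the layer its \emph{load}. If the layer and the new configuration are independent, so is the old configuration. The room decreases by $\binom{y-1}2$ minus the load.

\emph{Choice of clusters and packets.} Adding a member to the cluster raises the load by at most $2y$. At the first step, add members as long as the load stays at most $\binom{y-1}2$. At each later step with $y^3\geq100\Delta$, first suppose that the previous packet is empty, and add members until the load is at least $\binom{y-1}2$. Then choose the previous packet just large enough to bring the load back to at most $\binom{y-1}2$. This choice changes no earlier load. The packet has $O(\sqrt y)$ members, and the load falls short of $\binom{y-1}2$ by $O(\sqrt y)$.

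We check inductively that these choices are possible with $0.2y\leq c\leq0.48y$. The room stays between $\Delta-O(w^{3/2})$ and $\Delta$. The count is $Fy+O(y^2)$ plus the dimension of the small pieces. Since $\Delta\leq y^3/100$, this gives
\begin{equation}\label{eq:F}
0.14y^2\leq F\leq0.17y^2.
\end{equation}
In particular there are enough members to choose from. Let $c_1$ be the previous value of $c$, or zero at the first step. The load equals $\binom{y-1}2+O(y)$ exactly when $(y-c)^2=c_1^2+2F+O(y)$. By \eqref{eq:F} and $c_1\leq0.48(y+1)$, the resulting $c$ lies in the stated range.

At the first $y$ with $y^3<100\Delta$, where \eqref{eq:F} still holds, let the previous packet be empty and take one step with an empty cluster. Its load is at most $F+c_1^2/2+O(y)<\binom{y-1}2$. The new configuration has no carried spaces. It consists of general translates of at most eight types of dimension $O(y)$, and its room is at least $\Delta/2>y^3/200$. It is independent by Lemma~\ref{lem:stat}.

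\emph{Independence of the layers.} Work in $\bw2(Y'/C)$. Write $Y'/C=C_1\oplus C_2\oplus G$, where $C_1$ is the span of the previous cluster and $C_2$ is the span of the packet of the cluster before that. Then $\dim G\geq0.03y$. The space $D$ and the points $x_P$ of the planes in $C_1$ and $C_2$ are spanned by distinct monomials of $\bw2C_1\oplus\bw2C_2$. The gadgets contribute $O(w)=o(y^2)$ spaces of bounded dimension. Specialized into $\bw2G$, they are independent by Lemma~\ref{lem:stat}.

What remains are general points $x_P$ and general spaces $\bw2L$, more than $6y+1$ in all. The load is at most $\binom{y-1}2$, so the points can be added by Lemma~\ref{lem:points}. Now add the spaces $\bw2L$ one by one. Just before the last one, the annihilator has dimension at least three, and by Lemma~\ref{lem:points} it contains no nonzero form of rank at most six. By Lemma~\ref{lem:triangle}, a general $\bw2L$ imposes three conditions on it. It therefore imposes three conditions on each of the earlier annihilators, which are larger.
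\end{proof}

\section{Small systems of skew-symmetric matrices}\label{sec:small}
In this section $\kappa=2$, the number $a$ is fixed, and constants may depend on $a$.

\begin{prop}\label{prop:small}
For fixed $a\geq2$ and large $w$, no secant variety is defective, except when $a=3$ and $3w-4s=1$.
\end{prop}

Take clusters indexed by $\gamma\in\mathbb Z/a$, with spans $W_\gamma$. In cluster $\gamma$ put $\lambda_i=e_\gamma+\epsilon\mu_ie_{\gamma+1}$, with distinct $\mu_i$. As in Section~\ref{sec:transfer}, the limit of $S$ contains the spaces $A\ot x_{L_i}$ and
\[
Z=\bigoplus_\alpha e_\alpha\ot Z_\alpha,\qquad Z_\alpha=W_\alpha\wedge W+\bw2W_{\alpha-1}.
\]
The space $Z$ depends only on the $W_\gamma$. So the planes $L_i$ may now move freely inside them.

For $a=2$ this already proves the proposition. If $2s\leq w$, then $\dim Z=2s(w-1)=s(a+d)$. If $2s\geq w$, then $W_1+W_2=W$ and $Z=A\ot V$.

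Let $a\geq3$. Write $s=a\ell+j$ with $0\leq j<a$, and $w=4\ell+g$. In the next two lemmas, $g$ is positive and bounded. Put $\ell$ points in each cluster, so that the $W_\gamma$ are general of dimension $2\ell$, and $\dim Z=a\ell(d+2)$. Keep the other $j$ pairs $(\lambda_i,L_i)$ general, and let
\[
T=\sum_{i\leq j}(A\ot x_{L_i}+\lambda_i\ot L_i\wedge W).
\]
Let $D(r)$ be the dimension of $Z+T+\sum A\ot x_L$, where $L$ runs over $r$ general planes in each $W_\gamma$. Then $\dim S\geq D(\ell)$. Moreover $D(r+1)\leq D(r)+a(a-2)$, because $\bw2W_\gamma$ lies in $Z_\gamma$ and in $Z_{\gamma+1}$.

Put $K_\alpha=W_\alpha+W_{\alpha-1}$ and $G_\alpha=W/K_\alpha$. Then $\bw2K_\alpha\subset Z_\alpha$, and the annihilator of $Z_\alpha$ is $G_\alpha^*\wedge W_\alpha^\perp$. The $g$-dimensional subspaces $G_\alpha^*\subset W^*$ are independent. Indeed, one may first choose them independent and then take $W_\alpha^\perp$ general containing $G_\alpha^*+G_{\alpha+1}^*$.

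\begin{lemma}\label{lem:extra}
Suppose that $g\geq2j$, or that $a\geq4$ and $ag>4j$. Then
\[
D(0)=s(a+d)-a(a-2)\ell-O(1).
\]
The error term is zero if moreover $g\geq2j$ or $a(g-1)\geq4j$.
\end{lemma}
\begin{proof}
Let $E=\bigoplus_{i\leq j}L_i$ and $W=E\oplus W^\circ$. Then
\[
T=T'\oplus\bigoplus_i\lambda_i\ot L_i\wedge W^\circ,\qquad T'=\bigoplus_iA\ot x_{L_i}\oplus\bigoplus_{i<i'}\spn{\lambda_i,\lambda_{i'}}\ot L_i\wedge L_{i'}.
\]
So $\dim T=j(a+d)$, and the error term is $\dim(T\cap Z)$. Since $E$ is general, the restriction $\bigoplus G_\alpha^*\to E^*$ is a general linear map.

We first show that $T\cap Z\subset T'$. Suppose that $\tau+\sum\lambda_i\ot\psi_i\in Z$, with $\tau\in T'$ and $\psi_i\in L_i\ot W^\circ$. Regard $\psi=\sum\psi_i$ as a map $E^*\to W/E$, of rank $y\leq2j$. Let $Q_\alpha\subset E^*$ be obtained from the image of $G_\alpha^*$ by scaling each $L_i^*$ by the $\alpha$-th coordinate of $\lambda_i$. The $Q_\alpha$ form a general collection of subspaces of dimension $\min\{g,2j\}$. Pairing the $\alpha$-th slice with $G_\alpha^*\wedge(W_\alpha+E)^\perp$ shows that $\psi(Q_\alpha)$ lies in the image of $W_\alpha$. Put $r_\alpha=\dim\psi(Q_\alpha)$.

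By Kleiman's theorem \cite{Kl}, general translates of Schubert varieties do not meet if their codimensions add up to more than the dimension of the Grassmannian. The image of $\psi$ lies in a Grassmannian of dimension $4\ell y+O(1)$, and satisfies Schubert conditions of codimensions $2\ell r_\alpha+O(1)$. Hence $\sum r_\alpha\leq2y$. If $g\geq2j$, then every $r_\alpha$ equals $y$, so $y=0$. Otherwise the same theorem, applied to $\ker\psi$ and the $Q_\alpha$, gives
\[
y(2j-y)\geq\sum_\alpha(g-r_\alpha)(y-r_\alpha)\geq(ag-2y)\,y\Big(1-\frac2a\Big).
\]
The second inequality holds because $(g-r)(y-r)$ is convex in $r$, and decreasing for $r\leq y/2$. Since $a\geq4$ and $ag>4j$, this again forces $y=0$. Thus $T\cap Z\subset T'$, which has bounded dimension.

The $\alpha$-th slice of an element $\tau\in T'\cap Z$ is killed by $G_\alpha^*|_E\wedge E^*$, since $W_\alpha^\perp\to E^*$ is onto. If $g\geq2j$ this gives $\tau=0$. If $a(g-1)\geq4j$, it suffices to reach the same conclusion for one special map $\bigoplus G_\alpha^*\to E^*$. Choose bases of the $L_i$. Send one basis vector of each $G_\alpha^*$ to a form that is nonzero on every $L_i$. Use the others to place each coordinate form of $E$ in the images of two different $G_\alpha^*$. A coefficient of $\tau$ in $\spn{\lambda_i,\lambda_{i'}}$ then has two zero coordinates, so it vanishes. Contracting with the first form shows that the coefficients of the $x_{L_i}$ vanish too.
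\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $f\geq0$ and $\ell-r\geq0$ be bounded. Then
\[
D(f+r)\geq\min\{D(f)+a(a-2)r,\ aN-c\}
\]
with $c=O(1)$. If $a\geq4$ and $C=\binom{(a-1)g}2$, we may take $c=aC$, and $c=0$ if $f\geq C$.
\end{lemma}
\begin{proof}
The $G_\alpha$ with $\alpha\neq\gamma,\gamma+1$ do not depend on $W_\gamma$. So $W_\gamma$ maps onto their direct sum. Let $W_\gamma'$ be the kernel; it lies in every $K_\alpha$. Let $S_0$ be the space of dimension $D(f)$, and specialize $r$ further planes of each $W_\gamma$ to general planes $L=\spn{u,v}\subset W_\gamma'$. Then $A\ot x_L\subset Z$.

Approach $L$ by $\spn{u+\epsilon u',v+\epsilon v'}$ with $u',v'\in W_\gamma$. The limit contains the vectors $e_\alpha\ot(u'\wedge v+u\wedge v')$. Modulo $Z$, the $\alpha$-th vector depends only on the images of $u',v'$ in $G_\alpha$. For $\alpha\neq\gamma,\gamma+1$ we thus obtain, modulo $Z$, independently chosen general vectors of
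\[
F_{L,\alpha}=e_\alpha\ot L\wedge W.
\]
We apply Lemma~\ref{lem:rado}. The function $\varphi$ is invariant under permuting the planes within a cluster and under rotating $\mathbb Z/a$. There are $a-2$ orbits, indexed by $\alpha-\gamma$, each of size $ar$.

Let $R_\gamma$ be the span of the $r$ planes in $W_\gamma'$. It is a general subspace of $W_\gamma'$ of bounded codimension. If $J$ contains an orbit, then for every $\alpha$ the space $S_0+\sum_JF_{L,\alpha}$ contains $e_\alpha\ot(W_\alpha+R_\gamma)\wedge W$ for some $\gamma\neq\alpha$. So it has bounded codimension. If $J$ also omits an orbit, then $\varphi(J)\geq aN-O(1)+ar\geq aN$. Only the empty set and the full set remain, which proves the first claim.

Let $a\geq4$, and let $(\omega_\alpha)\in A^*\ot V^*$ kill $S_0$ and all the $F_{L,\alpha}$. The kernel of $\omega_\alpha$ contains $W_\alpha+R_{\alpha+2}$ and $R_{\alpha+1}$. The first meets $W_{\alpha+1}'$ in bounded codimension, and the second is a large general subspace of $W_{\alpha+1}'$. So the kernel contains $W_{\alpha+1}'$, and
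\[
\omega_\alpha\in\bw2(W_\alpha+W_{\alpha+1}')^\perp.
\]
This space has dimension $C$, so we may take $c=aC$.

The same space does not depend on the $f$ general planes in each cluster. If $f\geq C$, it follows that $\omega_\alpha$ vanishes on $\bw2W_\gamma$ for every $\gamma$. Since $a\geq4$, the form $\omega_\alpha$ on $Y=W/W_\alpha$ then vanishes on three general subspaces of codimension $g$. Their annihilators $H_1,H_2,H_3\subset Y^*$ are independent, and an adapted basis shows that $\bigcap_iH_i\wedge Y^*=0$. Hence $\omega_\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Put $\theta=2aw-8s-a(a-2)$. A direct calculation gives
\begin{equation}\label{eq:theta}
8\big(aN-s(a+d)\big)=a(a-2)(a-4)+\theta(a+d),\qquad2(ag-4j)=\theta+a(a-2).
\end{equation}

First let $a\geq4$, and let $s$ be critical. For large $w$ we have $|\theta|\leq8$. If $a=4$, then $|\theta|<8$ and $8\mid\theta$, so $\theta=0$. In all cases $ag>4j$ and $g$ is bounded.

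If $\theta<0$, then $s(a+d)-aN\to\infty$. Lemma~\ref{lem:extra} and Lemma~\ref{lem:cyclic}, with $f=C$ and $r=\ell-C$, give $D(\ell)=aN$.

If $\theta\geq0$, then $s(a+d)\leq aN$ and $a(g-1)\geq4j$. So Lemma~\ref{lem:extra} has no error term, and
\[
D(0)+a(a-2)(\ell-C)=s(a+d)-a(a-2)C\leq aN-aC.
\]
By Lemma~\ref{lem:cyclic} with $f=0$, the function $D$ grows at the maximal rate $a(a-2)$ up to $\ell-C$. In particular $D(C)=D(0)+a(a-2)C$. A second application, with $f=C$ and $r=\ell-C$, gives $D(\ell)=s(a+d)$.

Now let $a=3$, and put $\chi=3w-4s=3g-4j$, so that $\theta=2\chi-3$. By monotonicity in $s$, it suffices to prove independence for $2\leq\chi\leq5$ and spanning for $-3\leq\chi\leq0$.

For $\chi=2,3,4,5$ we have $(g,j)=(2,1),(1,0),(4,2),(3,1)$ respectively, so $g\geq2j$. By \eqref{eq:theta}, $aN-s(a+d)\to\infty$. Lemma~\ref{lem:extra} and Lemma~\ref{lem:cyclic}, with $f=0$ and $r=\ell$, give $D(\ell)=s(a+d)$.

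For $\chi=0,-2,-3$, divide all $s$ points into three clusters as evenly as possible. Any two clusters span $W$, so $Z=A\ot V$.

For $\chi=-1$ we have $g=j=1$. Let $(\omega_\alpha)$ kill $Z+T$. Then $\omega_\alpha=\xi_\alpha\wedge\eta_\alpha$, where $\xi_\alpha$ spans $G_\alpha^*$ and $\eta_\alpha\in W_\alpha^\perp$. Since $\omega_\alpha(x_{L_1})=0$, we may change $\eta_\alpha$ by a multiple of $\xi_\alpha$ so that it vanishes on $L_1$. The remaining conditions are
\[
\sum_\alpha\lambda_{1\alpha}\,\xi_\alpha(v)\,\eta_\alpha=0\qquad\text{for all }v\in L_1.
\]
The three restrictions $\xi_\alpha|_{L_1}$ are pairwise independent, so the $\eta_\alpha$ are nonzero multiples of a single form. That form kills $W_1+W_2+W_3=W$. Hence $Z+T=A\ot V$.
\end{proof}

\begin{remark}
The end of the proof of Lemma~\ref{lem:cyclic} shows where systems of three matrices differ from all larger ones. In many variables, a nonzero skew form can vanish on two general subspaces of bounded positive codimension, but not on three. For $a=3$ a space of forms of bounded dimension survives in each slice, and this leaves room for the Abo-Wan hypersurfaces.
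\end{remark}

\end{document}
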